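# The optimal rate of the geodesic flow of a hyperbolic graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mineyev associated to every hyperbolic complex $X$ an invariant metric $\hat d$ and a geodesic flow whose lines converge at some exponential rate. We determine the best rate. For every $\alpha<1$, the metric can be chosen between $\alpha d$ and the word metric $d$, with lines converging like $e^{-\kappa t}$, whenever the asymptotic upper curvature of $X$ is at most $-\kappa^2$. When $X$ is visual, no construction can do better. The result also holds for curve graphs and uniformly fine graphs. It does not hold for all hyperbolic graphs: we construct a locally finite one, with a free acylindrical action, that has no equivariant exponentially convergent flow.

## 0 Introduction

Let $X$ be a uniformly locally finite hyperbolic complex with word metric $d$. Starting from ideas of Gromov [Gr] and the metric of [MY], Mineyev [M1, Theorem 60] constructed an invariant metric $\hat d$, quasiisometric to $d$, and a flow space $(\mathcal F(X),d_*)$. Two lines of this flow with a common endpoint are at distance at most $M\lambda^t$ at time $t$, for some $\lambda<1$. The theorem leaves three questions.

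- How small can $\lambda$ be?
- How close can $\hat d$ be to $d$ at the same time?
- Is uniform local finiteness needed?

The first two belong together, since rescaling $\hat d$ changes $\lambda$.

The metric $\hat d$ was studied further in [M2]. Nica and Špakula [NS] called its main property *strong hyperbolicity* and proved it for Green metrics. Cantrell, Martínez-Granado and Reyes [CMR] showed that Green metrics are dense among the metric structures of a hyperbolic group. For Cayley graphs, this makes the multiplicative distortion arbitrarily close to 1. These results provide some exponential rate but do not identify the best one. For an extension of [MY] to certain relatively hyperbolic groups, see [LD].

We show that the best rate is given by the *asymptotic upper curvature* $K_u(X)$ of Bonk and Foertsch [BF]. Put $\kappa(X):=\sqrt{-K_u(X)}\in(0,\infty]$. For every $\alpha\in(0,1)$ and every finite positive $\kappa\le\kappa(X)$, we construct an invariant metric and a flow with
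$$\alpha d\le\hat d\le d\qquad\text{and}\qquad\lambda=e^{-\kappa}$$
(Theorems 11 and 14). The distance between asymptotic lines is bounded both above and below by multiples of $e^{-\kappa t}$ for $t\ge0$. In particular, if $X$ is $\delta$-hyperbolic with $\delta>0$, one can take $\lambda=2^{-1/\delta}$, whatever the valence.

Conversely, if $X$ is visual, for example a Cayley graph of an infinite hyperbolic group, then every flow with parameters $\alpha$ and $\kappa$ satisfies $\alpha\kappa\le\kappa(X)$, however it is constructed (Theorem 17). Thus the supremum of the scale-invariant quantity $\alpha\kappa$ is exactly $\kappa(X)$. The converse is related to the curvature bound for asymptotically Ptolemaic spaces in [MS]. The existence statement cannot simply be read off from a comparison space: $K_u\le-1$ does not in general give a rough isometry to a $\mathrm{CAT}(-1)$ space [FS].

The construction needs only a finiteness condition that we call *tightness*. It holds for graphs of bounded valence, for uniformly fine graphs and for curve graphs. Some condition is necessary. Theorem 20 shows that Mineyev's theorem becomes false when "uniformly locally finite" is replaced by "locally finite", even for free acylindrical actions.

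Our metric is obtained differently from the one in [MY]. We write $d(a,b)$ approximately as a sum of contributions from vertices $o$ near $[a,b]$. Each contribution is then smoothed in $a$ and in $b$ separately, using the visual metric at $o$. The gains from the two variables multiply, and this produces the full exponent.

Section 1 collects preliminaries. Section 2 defines the rate of a metric, and section 3 constructs $\hat d$. Section 4 constructs the flow, and section 5 proves that its rate is optimal. Section 6 contains the counterexample, and section 7 some remarks.

## 1 Preliminaries

### 1.1 Hyperbolic graphs

From now on $X$ is a connected graph, identified with its vertex set. For a complex we take the 1-skeleton. Let $d$ be the word metric, $B(x,r)$ the closed ball, $x_0$ a basepoint, and $G$ a group acting on $X$ by isometries. Put
$$(a|b)_o:=\tfrac12\big(d(a,o)+d(b,o)-d(a,b)\big).$$
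We assume that $X$ is $\delta$-hyperbolic:
$$(x|y)_o\ge\min\{(x|z)_o,(z|y)_o\}-\delta.\tag{1}$$
Local finiteness is not assumed. Write $\bar X=X\sqcup\partial X$, and let $\partial^2X$ be the set of ordered pairs of distinct boundary points. The constants $C$ and $O(1)$ may depend on $X$ and on parameters already chosen, but never on the points considered.

We use the Morse lemma and the following standard facts [Gr, BS].

- Geodesic quadrilaterals are $r_0$-slim. We take $r_0$ to be twice a positive integer slimness constant for triangles.
- A geodesic triangle $\{o,a,b\}$ has a *center* $w$ within $O(1)$ of all its sides. We have $(a|b)_o\le d(o,[a,b])$, and both numbers equal $d(o,w)+O(1)$.
- Distinct boundary points are joined by a $(1,O(1))$-quasigeodesic.
- If two geodesic segments are sufficiently far apart and $(p_0,q_0)$ is a closest pair, then all points $p,q$ on the respective segments satisfy
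$$d(p,q)\ge d(p,p_0)+d(p_0,q_0)+d(q_0,q)-O(1).\tag{2}$$
See [M1, Lemma 28], whose proof uses only hyperbolicity.

### 1.2 Asymptotic upper curvature

Let $\kappa(X)$ be the supremum of those $s>0$ for which there is $c$ such that every finite sequence $y_0,\dots,y_n$ in $X$ satisfies
$$(y_0|y_n)_{x_0}\ge\min_i\,(y_{i-1}|y_i)_{x_0}-\frac{\log n}{s}-c.\tag{3}$$
By definition $K_u(X)=-\kappa(X)^2$ [BF]. Iterating (1) gives $\kappa(X)\ge(\log2)/\delta$.

The next lemma combines known facts about chains [BF] and metric inversions [BHX]. We prove it because we need a constant independent of the basepoint.

**Lemma 1.** *For $0<s<\kappa(X)$ there is $A$ such that for all $o,y_0,\dots,y_n\in X$,*
$$e^{-s(y_0|y_n)_o}\le A\sum_{i=1}^n e^{-s(y_{i-1}|y_i)_o}.$$

*Proof.* Put $\rho:=e^{-s(\cdot|\cdot)_{x_0}}$. By (3) there are $C$ and $\nu<1$ with $\rho(y_0,y_n)\le Cn^\nu\max_i\rho(y_{i-1},y_i)$. Choose an integer $k\ge2$ with $C(2k)^\nu\le k$.

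We show by induction on $n$ that $\rho(y_0,y_n)\le kS$, where $S:=\sum\rho(y_{i-1},y_i)$. Cut the chain at both ends of each link at which the partial sums reach or pass one of $S/k,\dots,(k-1)S/k$. There are at most $2k$ pieces. Each is a single link or a shorter chain with sum at most $S/k$. So $\rho\le S$ on the endpoints of each piece, and $\rho(y_0,y_n)\le C(2k)^\nu S\le kS$.

For general $o$, put $w(y):=\rho(y,o)$. Then
$$e^{-s(y|z)_o}=\frac{w(o)\rho(y,z)}{w(y)w(z)}.$$
Assume $w(y_0)\le w(y_n)$, and let $\Sigma:=\sum\rho(y_{i-1},y_i)/\big(w(y_{i-1})w(y_i)\big)$. If $w(y_i)\le2kw(y_0)$ for all $i$, then $\Sigma\ge\rho(y_0,y_n)/\big(4k^3w(y_0)w(y_n)\big)$.

Otherwise let $j$ be the first index with $w(y_j)>2kw(y_0)$. The chain $o,y_0,\dots,y_j$ gives $\sum_{i\le j}\rho(y_{i-1},y_i)\ge w(y_j)/(2k)$. Hence $\Sigma\ge1/\big(4k^2w(y_0)\big)$. Since $\rho(y_0,y_n)\le2kw(y_n)$, the constant $A=8k^3$ works in both cases. ∎

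### 1.3 Tight actions

The following condition is modelled on Bowditch's finiteness theorem for tight geodesics [Bo1]. Compare property B of [BeF].

**Definition 2.** The action of $G$ on $X$ is *tight* if for every $r$ there are integers $J,N\ge1$ and a $G$-equivariant map $m$ as follows. To each pair $(x,y)$ with $d(x,y)=J$ it assigns a nonempty set $m(x,y)\subseteq B(x,N)$. For all $x,y\in X$, the set
$$m_r(x,y):=\bigcup\{m(x',y')\mid x'\in B(x,r),\ y'\in B(y,r),\ d(x',y')=J\}$$
has at most $N$ elements.

A graph is *uniformly fine* if, for each $n$, the number of circuits of length $n$ through an edge is bounded independently of the edge. Coned-off Cayley graphs of relatively hyperbolic groups are examples [Bo2].

**Proposition 3.** *The following actions are tight:*

(a) *that of $\mathrm{Isom}(X)$, if $X$ has bounded valence;*

(b) *that of $\mathrm{Isom}(X)$, if $X$ is uniformly fine;*

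(c) *that of the mapping class group on the curve graph of a finite-type orientable surface of complexity at least 2.*

*Proof.* For (a), take $J=1$ and $m(x,y)=\{x\}$.

In the other cases take $J$ even and large compared with $r$ and $r_0$. Let $m(x,y)$ consist of the midpoints of all geodesics from $x$ to $y$ in (b), and of all tight geodesics in (c). In bounding $\#m_r(x,y)$, we may assume $d(x,y)=J$ after doubling $r$. Fix a geodesic $\gamma=[x,y]$. Let $z\in m_r(x,y)$ be the midpoint of a geodesic $\gamma'$. The vertices of $\gamma'$ within $3r_0$ of $z$ are $r_0$-close to vertices of $\gamma$ far from $x$ and $y$.

(b) Suppose $z\notin\gamma$. Follow $\gamma'$ from $z$ for $3r_0$ steps in each direction, and continue by shortest paths to $\gamma$. Stop each of the two paths when it first meets $\gamma$, and erase loops. The resulting arcs meet only at $z$. With a segment of $\gamma$, they form a circuit of length at most $16r_0$ containing $z$ and one of the $J$ edges of $\gamma$. This bounds the number of possible $z$.

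(c) By [Bo1, Theorem 1.2], in the form given in [W], there are $k,D$ with the following property. If $c\in\gamma$ and $d(c,\{x,y\})>r+k$, then at most $D$ vertices of $B(c,r_0)$ lie on tight geodesics from $B(x,r)$ to $B(y,r)$. For large $J$, there are therefore at most $JD$ choices of $z$. ∎

## 2 The rate of a metric

Let $\hat d$ be another metric on $X$, with Gromov product $\langle a|b\rangle_o$.

**Definition 4.** The metric $\hat d$ has *rate* $\kappa>0$ if there is $C\ge1$ such that for all $o,x,y,z\in X$,
$$\big|e^{-\kappa\langle x|z\rangle_o}-e^{-\kappa\langle y|z\rangle_o}\big|\le Ce^{-\kappa\langle x|y\rangle_o}.\tag{4}$$

For $C=1$ this is strong hyperbolicity with parameter $\kappa$ [NS]. In general it implies strong hyperbolicity with parameter $\kappa/C$, because $(Q+CP)^{1/C}\le Q^{1/C}+P^{1/C}$ for $0\le P\le Q$.

For a function $f$ on $X^2$, put
$$\Delta f(a,a';b,b'):=f(a,b)-f(a',b)-f(a,b')+f(a',b').$$
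Thus $\frac12\Delta\hat d$ is the double difference of [M1]. The expression is additive in each of the two pairs. Call a quadruple *elementary* if $d(a,a')\le1$ and $d(b,b')\le1$. For $\sigma>0$, call $f$ *$\sigma$-flat* if $|\Delta f|\le Ce^{-\sigma d(a,b)}$ on elementary quadruples.

**Lemma 5.** *Let $f$ be symmetric and $\sigma$-flat, with $0\le f\le d+O(1)$. Then for all $a,b,w\in X$,*
$$f(a,b)=f(a,w)+f(w,b)+O\big(1+(a|b)_w\big).$$
*Consequently, if $w$ is a center of $\{o,a,b\}$, then*
$$f(a,o)+f(o,b)-f(a,b)=2f(o,w)+O(1).$$

*Proof.* If $d(a,a')=1$, subdividing $[a,b]$ bounds $\Delta f(a,a';a,b)$ by a geometric series. Hence $f$ is Lipschitz in each variable, and we may assume $w\in[a,b]$. Subdividing $[a,w]$ and $[w,b]$ then gives $|\Delta f(a,w;w,b)|\le C\sum_{i,j\ge0}e^{-\sigma(i+j)}$. For the second statement, apply the first to the three sides. ∎

**Proposition 6.** *Let $\hat d$ be a metric with $\alpha d\le\hat d\le d$, where $\alpha>0$. It has rate $\kappa$ if and only if*
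$$|\Delta\hat d(a,a';b,b')|\le Ce^{-\kappa\hat d(a,b)}\quad\text{on elementary quadruples.}\tag{5}$$
*In that case:*

(a) *$\alpha(a|b)_o-O(1)\le\langle a|b\rangle_o\le(a|b)_o+O(1)$.*

(b) *For $o\in X$, the product extends to a continuous function $\bar X^2\to[0,\infty]$ satisfying (4). It is infinite exactly on the diagonal of $\partial X$.*

(c) *$\alpha\kappa\le\kappa(X)$.*

*Proof.* Apply (4) to $(o,x,y,z)=(b,a,a',b')$. The two products on the left lie in $[0,1]$ and differ by $\frac12\Delta\hat d$. Also $\langle a|a'\rangle_b\ge\hat d(a,b)-1$. This gives (5).

Now assume (5). Then $\hat d$ is $\alpha\kappa$-flat, so Lemma 5 applies and gives (a). To prove (4), assume $\langle x|z\rangle_o\le\langle y|z\rangle_o$, and put $\mu:=\langle x|y\rangle_o-\langle x|z\rangle_o$. If $\mu$ is bounded above, (4) is immediate. For large $\mu$, it suffices to show
$$2\big(\langle y|z\rangle_o-\langle x|z\rangle_o\big)=|\Delta\hat d(x,y;o,z)|\le Ce^{-\kappa\mu}.$$

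For $p\in[x,y]$ and $q\in[o,z]$, the triangle inequality and Lemma 5 give
$$2\mu=\hat d(x,z)+\hat d(y,o)-\hat d(x,y)-\hat d(o,z)\le2\hat d(p,q)+O(1).$$
So the two geodesics are far apart. By (2) and Lemma 5,
$$\hat d(p,q)\ge\alpha d(p,p_0)+\mu+\alpha d(q_0,q)-O(1).$$
Summing (5) over all pairs of edges of the two geodesics proves the required bound.

Part (b) follows from (4) and (a) by the Cauchy criterion.

For (c), take $y_0,\dots,y_n\in X$, and let $o\in[y_0,y_n]$ be closest to $x_0$. Then $\langle y_0|y_n\rangle_o=O(1)$. Telescoping (4) gives
$$e^{-\kappa\langle y_0|y_n\rangle_o}\le C\sum_i e^{-\kappa\langle y_{i-1}|y_i\rangle_o}.$$
By (a), some $i$ satisfies $(y_{i-1}|y_i)_o\le(\log n)/(\alpha\kappa)+O(1)$. Moving the basepoint to $x_0$ adds at most $d(x_0,o)=(y_0|y_n)_{x_0}+O(1)$. This is (3) with $s=\alpha\kappa$. ∎

## 3 The metric $\hat d$

In this section the action is tight, and we round $\delta$ up to an integer. Fix $0<s<\kappa(X)$. Put $\rho_o(x,x):=0$. For $x\ne y$, let $\rho_o(x,y)$ be the infimum of $\sum e^{-s(y_{i-1}|y_i)_o}$ over chains from $x$ to $y$. By Lemma 1, this is an equivariant family of metrics with
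$$A^{-1}e^{-s(x|y)_o}\le\rho_o(x,y)\le e^{-s(x|y)_o}\qquad(x\ne y).$$

### 3.1 Tubes around geodesics

**Lemma 7.** *There are an integer $K\ge1$ and a $G$-invariant function $(o,a,b)\mapsto\theta_o(a,b)\in[0,2]$ with the following properties.*

(a) *$|\theta_o(a,b)-\theta_o(a',b')|\le K\big(\rho_o(a,a')+\rho_o(b,b')\big)$.*

(b) *The set $S(a,b):=\{o\mid\theta_o(a,b)<2\}$ lies within $K$ of every geodesic $[a,b]$. It has at most $K$ points on each sphere centered at $a$.*

(c) *Any $K$ consecutive integers in $[0,d(a,b)]$ include $d(a,o)$ for some $o$ with $\theta_o(a,b)=0$.*

*Proof.* Apply Definition 2 with $r=r_0$, and put $N':=N+J+r_0$. Let $T(a,b)$ be the union of the sets $m(x,y)$ over all $x,y$ at distance $J$ that lie, in this order, on a geodesic from $a$ to $b$. Define
$$\theta_o(a,b):=\min\Big\{2,\ 2Ae^{sN'}\inf_{(a',b'):\,o\in T(a',b')}\big(\rho_o(a,a')+\rho_o(b,b')\big)\Big\},$$
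where $\inf\emptyset=\infty$. For large $K$, part (a) is clear, and (c) holds because $\theta_o(a,b)=0$ for $o\in T(a,b)$.

Let $o\in S(a,b)$. Then $o\in m(x',y')$ for some $x',y'$ on a geodesic $[a',b']$, where either $a'=a$ or $(a|a')_o>N'$, and likewise for $b'$. The points $x',y'$ lie in $B(o,N+J)$. So they are more than $r_0$ away from $[a,a']$ unless $a=a'$, and likewise for $[b,b']$.

By slimness, $x',y'$ are $r_0$-close to vertices $x,y$ of the given geodesic $[a,b]$. Thus $o\in m_{r_0}(x,y)$ and $x,y\in B(o,N')$. The value of $d(a,o)$ leaves at most $(2N'+1)^2$ possibilities for $(x,y)$. This proves (b). ∎

Part (b) implies
$$\#S(a,b)\le K\big(d(a,b)+K+1\big),\qquad d(o,p)\le|d(a,o)-d(a,p)|+4K\quad\text{for }o,p\in S(a,b).\tag{6}$$
Put $\chi_o:=\max\{0,1-\theta_o\}$.

### 3.2 Distributing length over a tube

**Lemma 8.** *For every $\eta>0$ there are an integer $L$ and a bounded $G$-invariant function $\phi_o(a,b)\ge0$, vanishing for $o\notin S(a,b)$, such that:*

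(a) *$\sum_o\phi_o(a,b)=d(a,b)+O(1)$.*

(b) *If $(a|a')_o\ge L$ and $(b|b')_o\ge L$, then $|\phi_o(a,b)-\phi_o(a',b')|\le\eta$. If in addition $\phi_o(a',b')>0$, then $o\in S(a,b)$.*

*Proof.* Let $R$ be a large multiple of $K$. For $k\in\mathbb Z$, define
$$W_{ab}(k):=\sum_{p:\ k\le d(a,p)<k+R}\chi_p(a,b),\qquad \phi_o(a,b):=\sum_{j=0}^{R-1}\frac{\chi_o(a,b)}{W_{ab}(d(a,o)-j)}.$$
We set $\phi_o(a,b):=0$ when $\chi_o(a,b)=0$. Then $\phi_o\le R$, and
$$\sum_o\phi_o(a,b)=\#\{k\mid W_{ab}(k)>0\}.$$
By Lemma 7(c),
$$W_{ab}(k)\ge R/K\quad\text{if }[k,k+R-1]\subseteq[0,d(a,b)].\tag{7}$$
Also $W_{ab}(k)=0$ unless $-R<k\le d(a,b)+K$. This proves (a).

Choose $L\ge R+4K$ with $2Ke^{-s(L-R-4K)}\le1/R$. Under the hypothesis of (b), Lemma 7(a) gives
$$|\theta_p(a,b)-\theta_p(a',b')|\le1/R\quad\text{for }p\in B(o,R+4K).\tag{8}$$
The same holds for $\chi_p$. The last assertion of (b) follows.

The four points $a,a',b,b'$ are at distance at least $L$ from $o$. So if $\chi_o(a,b)>0$, then (7) applies to every denominator in $\phi_o(a,b)$, and $\phi_o(a,b)\le K\chi_o(a,b)$. The same holds for $(a',b')$. If one of $\chi_o(a,b)$ and $\chi_o(a',b')$ vanishes, the difference in (b) is therefore at most $K/R$.

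Suppose both are positive. Put
$$u(p):=d(a,p)-d(a,o)=d(o,p)-2(a|p)_o,$$
and define $u'$ similarly with $a'$. By (1), $|u-u'|\le2\delta$ on $B(o,R+4K)$.

Let $W_j$ and $W'_j$ be the $j$-th denominators for the two pairs. The sum $W_j$ runs over $-j\le u(p)<R-j$. It has at most $KR$ nonzero terms, all with $p\in B(o,R+4K)$ by (6). Hence (8) gives
$$W_j\le K+\sum_{p:\ -j-2\delta\le u'(p)<R-j+2\delta}\chi_p(a',b')\le W'_j+(4\delta+1)K.$$
By symmetry and (7), $|1/W_j-1/W'_j|\le(4\delta+1)K^3/R^2$. Therefore
$$|\phi_o(a,b)-\phi_o(a',b')|\le\frac{K+(4\delta+1)K^3}{R},$$
which is at most $\eta$ for large $R$. ∎

### 3.3 Smoothing in two variables

**Lemma 9.** *For every integer $L\ge0$ there is an equivariant family of finitely supported measures $\psi_{o,a}$ on $X$ such that:*

(a) *If $d(o,a)<L+2K$, then $\psi_{o,a}=0$. Otherwise $\psi_{o,a}$ is a probability measure supported in $\{x\mid(a|x)_o\ge L\}$.*

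(b) *$\|\psi_{o,a}-\psi_{o,a'}\|_1\le Ce^{-s(a|a')_o}$.*

*Proof.* Suppose $d(o,a)\ge L+2K$. Give weight $\chi_x(o,a)$ to each $x$ with $L+K\le d(o,x)<L+2K$. By Lemma 7, at most $K^2$ weights are nonzero, and their sum is at least 1. Normalize them to obtain $\psi_{o,a}$. Each $x$ in the support is $K$-close to $[o,a]$, so $(a|x)_o\ge d(o,x)-K\ge L$.

If $a$ or $a'$ is at distance less than $L+2K$ from $o$, then $(a|a')_o<L+2K$, and (b) is trivial. Otherwise each weight changes by at most
$$K\rho_x(a,a')\le Ke^{s(L+2K)}e^{-s(a|a')_o}.$$
At most $2K^2$ weights change, and normalization at most doubles the $\ell^1$-distance. ∎

**Proposition 10.** *For all $\eta>0$ and $0<\sigma<s$, there is a symmetric, $G$-invariant, $\sigma$-flat function $f\ge0$ with $|f-d|\le K\eta\,d+O(1)$.*

*Proof.* Take $\phi$ and $L$ from Lemma 8, and $\psi$ from Lemma 9. Define
$$f_o(a,b):=\sum_{x,y}\psi_{o,a}(x)\,\psi_{o,b}(y)\,\phi_o(x,y),\qquad f:=\sum_o f_o.$$
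By Lemma 8(b), $f_o(a,b)=0$ unless $o\in S(a,b)$. Moreover, $|f_o(a,b)-\phi_o(a,b)|\le\eta$, except for the boundedly many $o\in S(a,b)$ within $L+2K$ of $a$ or $b$. Lemma 8(a) and (6) give the estimate for $|f-d|$.

For an elementary quadruple,
$$\Delta f_o(a,a';b,b')=\sum_{x,y}(\psi_{o,a}-\psi_{o,a'})(x)\,(\psi_{o,b}-\psi_{o,b'})(y)\,\phi_o(x,y).$$
Since $(a|a')_o\ge d(o,a)-1$ and $(b|b')_o\ge d(o,b)-1$, Lemma 9(b) gives
$$|\Delta f_o|\le Ce^{-sd(a,o)}e^{-sd(o,b)}\le Ce^{-sd(a,b)}.$$
By (6), only $O(d(a,b)+1)$ vertices $o$ contribute. So $f$ is $\sigma$-flat. Finally, replace $f(a,b)$ by $\frac12(f(a,b)+f(b,a))$. ∎

### 3.4 The optimal metric

**Theorem 11.** *Let $G$ act tightly on a hyperbolic graph $X$, and let $0<\kappa<\infty$. The following are equivalent.*

(a) *$K_u(X)\le-\kappa^2$.*

(b) *For every $\alpha\in(0,1)$ there is a $G$-invariant metric $\hat d$ of rate $\kappa$ with $\alpha d\le\hat d\le d$.*

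*Proof.* Proposition 6(c) shows that (b) implies (a).

Assume (a), and choose $\beta\in(\alpha,1)$. Put $\sigma:=\beta\kappa$, and take $s\in(\sigma,\kappa)$. The constant $K$ does not depend on $\eta$. So a suitable multiple of the function in Proposition 10 is a symmetric, invariant, $\sigma$-flat function $f\ge0$ with
$$\alpha d-C_0\le f\le\beta d+C_0.$$
By Lemma 5, $f(a,b)\le f(a,c)+f(c,b)+C_1$ for some $C_1\ge0$. Put $C_2:=2C_0+2C_1$ and $B:=C_0+C_1+2C_2$. Define
$$f'(a,b):=B+\inf_{x,y\in X}\big(d(a,x)+f(x,y)+d(y,b)\big),\qquad \hat d:=\min\{d,f'\}.$$

The function $f'$ is symmetric, invariant and 1-Lipschitz in each variable. We have
$$d(a,x)+f(x,y)+d(y,b)\ge f(a,b)+(1-\beta)\big(d(a,x)+d(y,b)\big)-C_2.\tag{9}$$
Hence $f+B-C_2\le f'\le f+B$. By the choice of $B$, the function $f'$ satisfies the triangle inequality, and $f'\ge\alpha d$. Together with the Lipschitz property, this shows that $\hat d$ is a metric with $\alpha d\le\hat d\le d$.

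By (9), the infimum can be restricted to $x\in B(a,Q)$ and $y\in B(b,Q)$, where $Q:=C_2/(1-\beta)$. On $B(a,Q+1)\times B(b,Q+1)$, flatness gives
$$f(x,y)=f(x,b)+f(a,y)-f(a,b)+O(e^{-\sigma d(a,b)}).$$
Up to this error, the minimizations in $x$ and $y$ are independent. So on $B(a,1)\times B(b,1)$, the function $f'$ is within $O(e^{-\sigma d(a,b)})$ of a sum of two functions of one variable. Such sums are annihilated by $\Delta$, and thus $f'$ is $\sigma$-flat.

Since $\hat d=f'$ at large distances, $\hat d$ is $\sigma$-flat too. Finally, $\hat d\le\beta d+O(1)$ gives $e^{-\sigma d}\le Ce^{-\kappa\hat d}$. Hence (5) holds, and $\hat d$ has rate $\kappa$. ∎

## 4 The geodesic flow

In this section $X$ is any hyperbolic graph with a $G$-invariant metric $\hat d$ of rate $\kappa$ such that $\alpha d\le\hat d\le d$. The functions $\ell$, $\beta^\times$ and $d^\times$ below are those of [M1], written in terms of horofunctions. In the definition of $d_*$, we replace Mineyev's integral by a supremum adapted to $\kappa$.

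### 4.1 The space $\mathcal F(X)$

A *horofunction at* $a\in\partial X$ is a function $h\colon X\to\mathbb R$ such that
$$h(u)-h(o)=\hat d(o,u)-2\langle u|a\rangle_o\qquad(o,u\in X).\tag{10}$$
The right side is $\lim_{z\to a}(\hat d(u,z)-\hat d(o,z))$. So horofunctions at $a$ exist, are 1-Lipschitz, and are unique up to an additive constant. Taking limits also shows that, for horofunctions $h_-,h_+$ at distinct points $a,b$, the function $u\mapsto h_-(u)+h_+(u)-2\langle a|b\rangle_u$ is constant.

A point $v\in\mathcal F(X)$ consists of a pair $(v_-,v_+)\in\partial^2X$ and horofunctions $h_\pm$ at $v_\pm$ with
$$h_-(u)+h_+(u)=2\langle v_-|v_+\rangle_u.$$
We write $v=(h_-,h_+)$. The map $H(v):=(v_-,v_+,h_+(x_0))$ is a bijection onto $\partial^2X\times\mathbb R$. The group $G$ acts in the evident way. Define
$$r^+v:=(h_--r,\,h_++r),\qquad v^\star:=(h_+,h_-),\qquad \ell_v:=\max\{h_-,h_+\},$$
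and
$$\beta^\times_u(v,w):=\ell_v(u)-\ell_w(u),\qquad d^\times(v,w):=\sup_{u\in X}|\beta^\times_u(v,w)|,$$
$$d_*(v,w):=\sup_{r\in\mathbb R}e^{-\kappa|r|}\,d^\times(r^+v,r^+w).$$

**Lemma 12.**

(a) *There is a map $\pi\colon\mathcal F(X)\to X$ with $h_\pm(\pi v)=O(1)$ and $\ell_v=\hat d(\pi v,\cdot)+O(1)$.*

(b) *$d^\times(v,t^+v)=d_*(v,t^+v)=|t|$.*

(c) *Both $d^\times(v,w)$ and $d_*(v,w)$ equal $\hat d(\pi v,\pi w)+O(1)$.*

*Proof.* (a) Along a uniform quasigeodesic from $v_-$ to $v_+$, we have $h_-+h_+=O(1)$. By (10), $h_+\to\infty$ at the initial end and $h_-\to\infty$ at the terminal end. So both functions are $O(1)$ at some vertex $p=:\pi v$. Then
$$\ell_v(u)=\hat d(p,u)-2\min_\pm\langle u|v_\pm\rangle_p+O(1).$$
The minimum is bounded by (4), since $\langle v_-|v_+\rangle_p=O(1)$.

(b) We have $|\ell_{t^+v}-\ell_v|\le|t|$. Equality holds near $v_-$, where $h_+-h_-\to\infty$.

(c) The claim for $d^\times$ follows from (a). By (b), $d^\times(r^+v,r^+w)\le d^\times(v,w)+2|r|$. Hence $d^\times\le d_*\le d^\times+2/\kappa$. ∎

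### 4.2 Synchronous convergence of lines

For distinct $a,b,c\in\partial X$, put
$$h_c(u):=\langle a|c\rangle_u+\langle b|c\rangle_u-\langle a|b\rangle_u,$$
and define $h_a,h_b$ by permuting the letters. These are horofunctions at $c,a,b$ respectively. The points
$$v_{abc}:=(h_a,h_c),\qquad v_{bac}:=(h_b,h_c)$$
lie on the lines from $a$ to $c$ and from $b$ to $c$. In the terminology of [M1], they are the projections of $b$ and $a$ to these lines. By (10),
$$h_a(u)-h_c(u)\to0\quad\text{and}\quad h_b(u)-h_c(u)\to-\infty\qquad\text{as }u\to b.\tag{11}$$
The same holds after any permutation of the letters.

**Lemma 13.** *There is $M$ such that $v=v_{abc}$ and $w=v_{bac}$ always satisfy*
$$d_*(t^+v,t^+w)\le Me^{-\kappa t}\quad(t\in\mathbb R),\qquad d_*(t^+v,t^+w)\ge M^{-1}e^{-\kappa t}\quad(t\ge0).$$

*Proof.* Fix $u\in X$, and write $P=\langle a|b\rangle_u$, $Q_a=\langle a|c\rangle_u$, $Q_b=\langle b|c\rangle_u$. By symmetry, assume $Q_a\ge Q_b$. Then
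$$\beta^\times_u(t^+v,t^+w)=\max\{h_a(u)-t,h_c(u)+t\}-\max\{h_b(u)-t,h_c(u)+t\}$$
lies between $0$ and $h_a(u)-h_b(u)=2(Q_a-Q_b)$. It vanishes unless $h_a(u)-h_c(u)>2t$, that is, unless $P-Q_b>t$. In that case (4) gives
$$1-e^{-\kappa(Q_a-Q_b)}\le Ce^{-\kappa(P-Q_b)}\le Ce^{-\kappa t}.$$

Choose $t_0$ with $Ce^{-\kappa t_0}=\frac12$. For $t\ge t_0$, we obtain $d^\times(t^+v,t^+w)\le(4C/\kappa)e^{-\kappa t}$. For $t<t_0$, Lemma 12(b) gives the bound $2/\kappa+2(t_0-t)$. Thus $d^\times(t^+v,t^+w)\le Me^{-\kappa t}$ for all $t$. The same bound for $d_*$ follows from its definition.

Letting $u\to b$ and using (11), we get $d^\times((-1)^+v,(-1)^+w)\ge2$. Hence $d_*(t^+v,t^+w)\ge2e^{-\kappa(t+1)}$ for $t\ge0$. ∎

### 4.3 Properties of the flow

The lettering below is that of [M1, Theorem 60].

**Theorem 14.** *Let $G$ act tightly on a hyperbolic graph $X$. Let $0<\alpha<1$, and let $0<\kappa<\infty$ satisfy $K_u(X)\le-\kappa^2$. Then there are a $G$-invariant metric $\hat d$ with $\alpha d\le\hat d\le d$ and a metric space $(\mathcal F(X),d_*)$ such that:*

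(a) *$\mathcal F(X)$ is homeomorphic to $\partial^2X\times\mathbb R$.*

(b) *It is proper if $X$ is locally finite.*

(c) *There is a map $\pi\colon\mathcal F(X)\to X$ with $d_*(v,w)=\hat d(\pi v,\pi w)+O(1)$ and $d(\pi gv,g\pi v)=O(1)$. It sends the line over $(a,b)$ to a quasigeodesic from $a$ to $b$. Its image is cobounded if $G$ has a cobounded orbit and $\partial^2X\ne\emptyset$.*

(d) *$G$ acts on $\mathcal F(X)$ by isometries.*

(e) *The $\mathbb R$-action commutes with $G$. Each $r^+$ is $e^{\kappa|r|}$-bi-Lipschitz, and each orbit map is an isometric embedding.*

(f) *The involution $\star$ is a free isometry of bounded displacement. It commutes with $G$, and $(r^+v)^\star=(-r)^+v^\star$.*

(g) *$\beta^\times$ extends to a continuous $G$-invariant function on $\bar X\times\mathcal F(X)^2$. It is a cocycle in $(v,w)$ and is $\star$-invariant in each of them. If $v,w$ lie on the line over $(a,b)$, then $|\beta_a^\times(v,w)|=|\beta_b^\times(v,w)|=d_*(v,w)$.*

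(h) *There is $M$ such that for all distinct $a,b,c\in\partial X$ and $t\ge0$,*
$$M^{-1}e^{-\kappa t}\le d_*(t^+v_{abc},t^+v_{bac})\le Me^{-\kappa t},\qquad\beta_c^\times(t^+v_{abc},t^+v_{bac})=0.$$
*The upper bound holds for all real $t$.*

(i) *Let $g\in G$ be hyperbolic, and let $\hat l(g):=\lim\hat d(x_0,g^nx_0)/n$. Then for every $v$,*
$$\hat l(g)=\lim_{n\to\infty}d_*(v,g^nv)/n=\min_w d_*(w,gw).$$
*The minimum is attained at every point of the line joining the fixed points of $g$.*

*Proof.* Take $\hat d$ from Theorem 11. Tightness is not used again.

(a) Suppose $d_*(v_n,v)\to0$. Then for all $t$ and $u$,
$$\max\{h^n_-(u)-t,h^n_+(u)+t\}\to\max\{h_-(u)-t,h_+(u)+t\}.$$
Fix $u$, and take $t$ so large that the limit increases strictly from $t-1$ to $t$. For large $n$ the left side does too, so it equals $h^n_+(u)+t$. Thus $h_+^n\to h_+$ pointwise, and similarly $h_-^n\to h_-$. By (10), $\langle u|(v_n)_\pm\rangle_{x_0}\to\langle u|v_\pm\rangle_{x_0}$ for each $u$. Taking $u$ near $v_\pm$ shows $(v_n)_\pm\to v_\pm$. Hence $H(v_n)\to H(v)$. Applied to a constant sequence, this also shows that the pseudometric $d_*$ is a metric.

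Conversely, suppose $H(v_n)\to H(v)$, where $v_n$ lies over $(a_n,c_n)$ and $v$ over $(a,c)$. For large $n$, let $w_n$ be the point over $(a_n,c)$ with the same $h_+$ as $v$. If $a_n=a$, then $w_n=v$. Otherwise $v=t_n^+v_{aa_nc}$ and $w_n=t_n^+v_{a_nac}$, where
$$t_n=h_+(x_0)-\langle a|c\rangle_{x_0}-\langle a_n|c\rangle_{x_0}+\langle a|a_n\rangle_{x_0}\to\infty.$$
So $d_*(v,w_n)\to0$ by Lemma 13.

Let $w_n'$ be the point over $(a_n,c_n)$ with the same $h_-$ as $w_n$. The same argument, after applying $\star$, gives $d_*(w_n,w_n')\to0$. Therefore $H(w_n')\to H(v)$. It follows that $v_n=r_n^+w_n'$ with $r_n\to0$, and so $d_*(v_n,v)\to0$.

(b) On a ball, $\ell_v(x_0)$ is bounded. Since $h_-+h_+\ge0$, so are $|h_+(x_0)|$ and $\langle v_-|v_+\rangle_{x_0}$. When $\partial X$ is compact, these bounds define a compact subset of $\partial^2X\times\mathbb R$.

(c) The estimates follow from Lemma 12 and $\ell_{gv}=\ell_v\circ g^{-1}$. The second estimate gives coboundedness. Since $h_+(\pi(t^+v))=-t+O(1)$, formula (10) gives $\pi(t^+v)\to v_+$ as $t\to\infty$. The other end is similar.

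(d)–(f) These follow from the definitions, Lemma 12, and $\ell_{v^\star}=\ell_v$.

(g) By (10),
$$\ell_v(u)-\hat d(x_0,u)=\max_\pm\big(h_\pm(x_0)-2\langle u|v_\pm\rangle_{x_0}\big).$$
The right side is continuous on $\bar X\times\mathcal F(X)$. It is finite because $v_-\ne v_+$. This defines the extension. At $u=v_-$ or $u=v_+$ just one term is finite, which gives the last identity. The other identities hold by continuity.

(h) Use Lemma 13, and (11) with $u\to c$.

(i) The first equality follows from (c). The triangle inequality gives $\hat l(g)\le d_*(w,gw)$. On the line joining its fixed points, $g$ commutes with the flow and so acts by a translation. By the first equality, its length is $\hat l(g)$. ∎

If $X$ is the 1-skeleton of a complex, $\beta_u^\times$ extends to all points $u$ of the complex by affine interpolation over simplices.

## 5 Optimality of the rate

To obtain statements about every possible construction of a flow, we retain only a few of the above properties.

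**Definition 15.** Let $\alpha,\kappa>0$. An *$(\alpha,\kappa)$-system of lines* over $X$ consists of a metric space $(F,d_F)$, a map $\pi\colon F\to X$, and an oriented isometric copy $L_{ab}\subseteq F$ of $\mathbb R$ for each $(a,b)\in\partial^2X$. We require the following for some $M$.

- For all $v,w\in F$, we have $\alpha d(\pi v,\pi w)-M\le d_F(v,w)\le Md(\pi v,\pi w)+M$. The quasigeodesic $\pi L_{ab}$ runs from $a$ to $b$.
- For distinct $a,b,c$, the lines $L_{ac},L_{bc}$ have isometric parametrizations $\gamma,\gamma'$, directed toward $c$, with $d_F(\gamma(t),\gamma'(t))\le Me^{-\kappa t}$ for $t\ge0$. The three Gromov products of $a,b,c$ at $\pi\gamma(0)$ are at most $M$. The same holds for $L_{ca},L_{cb}$.

The system is *$G$-equivariant* if $G$ acts isometrically on $F$, with $gL_{ab}=L_{ga,gb}$ as oriented lines and $d(\pi gv,g\pi v)\le M$.

The flow of section 4 is such a system. Indeed, $\pi v_{abc}$ and $\pi v_{bac}$ are at bounded distance by Lemmas 12 and 13. So $h_a,h_b,h_c$, and hence the three Gromov products, are bounded at these vertices.

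**Lemma 16.** *For an $(\alpha,\kappa)$-system there is $M'$ with the following property. If $v\in L_{ac}$, $b\in\partial X$ and $(a|b)_{\pi v}\ge\mu\ge M'$, then $b\ne c$ and*
$$d_F(v,L_{bc})\le M'e^{-\alpha\kappa\mu}.$$
*The same holds for $L_{ca}$ and $L_{cb}$.*

*Proof.* By the Morse lemma, $(a|c)_{\pi v}=O(1)$. So $b\ne c$ if $M'$ is large. We may assume $b\ne a$. Write $v=\gamma(t)$ as in Definition 15, and put $z:=\pi\gamma(0)$.

Since $(a|b)_z\le M$, the product of $a$ and $b$ stays bounded along the quasigeodesic $\pi\gamma((-\infty,0])$. Thus $t>0$ if $M'$ is large. Also $d(z,\pi v)\ge\mu-O(1)$, so $t\ge\alpha\mu-O(1)$. The point $\gamma'(t)$ gives the estimate. ∎

The graph $X$ is *visual* if for every $y\in X$ there is $\xi_y\in\partial X$ with $(y|\xi_y)_{x_0}\ge d(x_0,y)-O(1)$. This holds, for example, when $\mathrm{Isom}(X)$ has a cobounded orbit and $\partial^2X\neq\emptyset$.

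**Theorem 17.** *If a visual hyperbolic graph $X$ has an $(\alpha,\kappa)$-system of lines, then $\alpha\kappa\le\kappa(X)$. For a tight action on such a graph, the supremum of $\alpha\kappa$ over equivariant systems is therefore exactly $\sqrt{-K_u(X)}$.*

*Proof.* Let $a_0,\dots,a_n\in\partial X$ with $a_0\ne a_n$. Choose $v_0\in L_{a_0a_n}$ so that $o:=\pi v_0$ satisfies $d(x_0,o)\le(a_0|a_n)_{x_0}+O(1)$. Put
$$\mu:=\min_i\,(a_{i-1}|a_i)_o-(M+1)/\alpha.$$
Then $(a_{i-1}|a_i)_{\pi v}\ge\mu$ for all $i$ whenever $d_F(v,v_0)\le1$.

Suppose $\mu\ge M'$ and $M'e^{-\alpha\kappa\mu}\le1/n$. Lemma 16 then shows inductively that $a_i\ne a_n$ and that there is $v_i\in L_{a_ia_n}$ with $d_F(v_0,v_i)\le i/n$. For $i=n$ this is absurd. Hence $\mu\le(\log n)/(\alpha\kappa)+O(1)$. Changing the basepoint to $x_0$ gives (3) for chains in $\partial X$, with $s=\alpha\kappa$.

Now let $y_0,\dots,y_n\in X$, and take all products at $x_0$. By hyperbolicity,
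$$(\xi_{y_{i-1}}|\xi_{y_i})\ge(y_{i-1}|y_i)-O(1),$$
$$(y_0|y_n)\ge\min\{d(x_0,y_0),\,(\xi_{y_0}|\xi_{y_n}),\,d(x_0,y_n)\}-O(1).$$
Since $d(x_0,y_0)\ge(y_0|y_1)$ and $d(x_0,y_n)\ge(y_{n-1}|y_n)$, inequality (3) passes from $\partial X$ to $X$. The last assertion follows from Theorem 14. ∎

## 6 A locally finite hyperbolic graph without a flow

A quasimorphism gives an action on a space quasiisometric to a line [ABO, Lemma 4.15]. An action on an actual oriented line, however, gives a homomorphism. To use this familiar obstruction in a locally finite graph, we approximate the first kind of action by proper actions with a uniform hyperbolicity constant.

### 6.1 The metrics $d_\eta$ on a free group

Let $\Gamma$ be the free group on $g_1,g_2$, with word length $|\cdot|$. Let $q(g)$ be the number of occurrences of $g_1g_2$ in the reduced word $g$, minus the number of occurrences of $g_2^{-1}g_1^{-1}$. This is a Brooks quasimorphism [Br]. We have $q(g^{-1})=-q(g)$. The defect $|q(gh)-q(g)-q(h)|$ is at most 1 when the product is reduced, and hence at most 3 in general.

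In this section, *uniform* means independent of the parameter $\eta\in(0,1]$.

**Lemma 18.** *There are uniformly hyperbolic left-invariant metrics $d_\eta$ on $\Gamma$ and a uniform $C$ such that*
$$\max\{|q(g)|,\ |g|\log(1+\eta)\}\le d_\eta(1,g)\le C|g|,\qquad\limsup_{\eta\to0}d_\eta(1,g)\le|q(g)|+C.$$

*Proof.* Work in the Cayley tree. A *signing* of $[x,y]$ is a function $\omega$ from its vertices to $\{+1,-1\}$. Let $[u_0,v_0],\dots,[u_k,v_k]$ be the maximal segments on which $\omega$ is constant, directed from $x$ to $y$. Give $\omega$ the weight
$$\eta^k\exp\sum_{j=0}^k\omega(u_j)\,q(u_j^{-1}v_j).$$
For $i,j\in\{+,-\}$, let $Z_{ij}(x,y)$ be the total weight of the signings with $\omega(x)=i$ and $\omega(y)=j$. Let $D(x,y)$ be the sum of the four entries of this matrix.

Write $\asymp$ for equality up to a uniform factor. Reversing and splitting signings gives, entry by entry,
$$Z_{ij}(y,x)=Z_{-j,-i}(x,y),\qquad Z(x,z)\asymp Z(x,y)Z(y,z)\quad(y\in[x,z]).\tag{12}$$
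In particular, $D$ is symmetric. Also $D(x,x)=2$, and $D\le4$ on adjacent vertices.

Pairing $\omega$ with $-\omega$ gives $D(1,g)\ge2(1+\eta)^{|g|}$. The constant signings give $D(1,g)\ge2\cosh q(g)$, with equality in the limit $\eta\to0$.

We claim that on every segment,
$$Z_{++}Z_{--}\asymp1+Z_{+-}Z_{-+}.\tag{13}$$
We use the path-switching argument of [KM]. The products $Z_{++}Z_{--}$ and $Z_{+-}Z_{-+}$ are sums over pairs of signings. For pairs that agree at some vertex, exchange the tails after the first such vertex. This is a bijection between the corresponding terms of the two products, and it changes weights by a factor of at most $e^4$.

The remaining pairs are $(\omega,-\omega)$. Such a pair has weight $\eta^{2k}$, where $k$ is the number of sign changes. On a segment of length $n$, their contributions to the two products are
$$E_0=\sum_{k\text{ even}}\binom nk\eta^{2k},\qquad E_1=\sum_{k\text{ odd}}\binom nk\eta^{2k}.$$
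Since $E_0\ge1$ and $E_0-E_1=(1-\eta^2)^n\in[0,1]$, we have $E_0\le1+E_1\le2E_0$. This proves (13).

Label any four vertices $x,y,z,w$ so that, for some $p\in[x,y]$ and $p'\in[z,w]$, every geodesic from $\{x,y\}$ to $\{z,w\}$ passes through $p$ and then $p'$. By (13), changing $Z_{++}(p,p')$ by a uniform factor turns $Z(p,p')$ into a nonnegative matrix $U$ with $\det U=1$.

Define row vectors $\mathbf x:=(1,1)Z(x,p)$ and $\mathbf y:=(1,1)Z(y,p)$, and column vectors $\mathbf z:=Z(p',z)(1,1)^T$ and $\mathbf w:=Z(p',w)(1,1)^T$. By (12),
$$\begin{aligned}
D(x,y)D(z,w)&\asymp P_0:=(\mathbf x_+\mathbf y_-+\mathbf x_-\mathbf y_+)(\mathbf z_+\mathbf w_-+\mathbf z_-\mathbf w_+),\\
D(x,z)D(y,w)&\asymp P_1:=(\mathbf xU\mathbf z)(\mathbf yU\mathbf w),\\
D(x,w)D(y,z)&\asymp P_2:=(\mathbf xU\mathbf w)(\mathbf yU\mathbf z).
\end{aligned}$$
Multiplicativity of determinants gives
$$|P_1-P_2|=|\det(\mathbf x,\mathbf y)\det(\mathbf z,\mathbf w)|\le P_0.$$
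Expanding the products gives $P_1+P_2\ge U_{++}U_{--}P_0\ge P_0$. Thus each $P_i$ is at most the sum of the other two. Consequently there is a uniform $C'\ge1$ such that, for all quadruples,
$$D(x,y)D(z,w)\le C'\max\{D(x,z)D(y,w),\,D(x,w)D(y,z)\}.$$
Put $d_\eta(x,y):=\log(C'D(x,y))$ for $x\ne y$, and $d_\eta(x,x):=0$. The case $z=w$ gives the triangle inequality. The general case gives uniform hyperbolicity. The stated bounds follow from those for $D$. ∎

### 6.2 The graphs $Y_\eta$

**Lemma 19.** *There are uniformly hyperbolic, locally finite graphs $Y_\eta$, with base vertices $o_\eta$, on which $\Gamma$ acts freely with finite quotient. The maps $g\mapsto go_\eta$ are uniform quasiisometric embeddings of $(\Gamma,d_\eta)$.*

*Proof.* Let $E$ be the injective hull of $(\Gamma,d_\eta)$. It is a geodesic space containing $\Gamma$ isometrically, it has the same hyperbolicity constant, and the action of $\Gamma$ extends to it [La, Propositions 1.3 and 3.7]. Let $r_1$ be a uniform slimness constant for its quadrilaterals.

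Let $V$ be the union of all geodesics of $E$ with endpoints in $\Gamma$. A geodesic between two points of $V$ is a side of a quadrilateral whose other sides lie in $V$. Hence $V$ is $r_1$-quasiconvex. Since $d_\eta$ is bi-Lipschitz to the word metric, the Morse lemma puts $V$ in the $Q$-neighborhood of $\Gamma$, for some $Q$ depending on $\eta$.

Let $p\in[x,y]$ with $x,y\in\Gamma$. Move from $p$ a distance $Q+r_1+1$ in each direction, stopping at an endpoint if it is reached. Replace the resulting points by points $x',y'\in\Gamma$ within distance $Q$, keeping any endpoint that was reached. By slimness, $p$ is $r_1$-close to every geodesic $[x',y']$. The distance between $x'$ and $y'$ is at most $4Q+2r_1+2$, so these pairs fall into finitely many $\Gamma$-orbits.

It follows that there is a finite set $P\subseteq V$, containing $1$, such that $\Gamma P$ is $(r_1+1)$-dense in $V$. Let $Y_\eta$ have vertex set $\Gamma\times P$, and put $o_\eta:=(1,1)$. Join distinct vertices $(g,p)$ and $(g',p')$ when $gp$ and $g'p'$ are within $4r_1+3$ in $E$. This graph is locally finite, since $d_\eta$ has finite balls.

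Geodesics between points of $\Gamma P$ stay within $2r_1+1$ of $\Gamma P$. Subdividing them into steps of length at most 1 shows that $Y_\eta$ is connected and that $(g,p)\mapsto gp$ is a uniform quasiisometric embedding in $E$. The remaining assertions follow. ∎

### 6.3 The counterexample

**Theorem 20.** *There is a locally finite hyperbolic graph $X$, with a free acylindrical action of a group $G$, that has no $G$-equivariant $(\alpha,\kappa)$-system of lines for any $\alpha,\kappa>0$. In particular, no $G$-invariant metric on $X$ quasiisometric to $d$ is strongly hyperbolic.*

*Proof.* Write $Y_n,o_n$ for $Y_\eta,o_\eta$ with $\eta=1/n$. By Lemmas 18 and 19, there is a constant $A$ such that
$$|q(g)|/A-A\le d(o_n,go_n)\le A|g|,\qquad\limsup_{n\to\infty}d(o_n,go_n)\le A|q(g)|+A.\tag{14}$$

**The graph.** Fix a large number $D_0$. Since $\Gamma$ is residually finite, it has a finite-index normal subgroup $H_n$ whose nontrivial elements move every vertex of $Y_n$ more than $D_0$. Attach the finite graph $H_n\backslash Y_n$, at one vertex, to the $n$-th vertex of a ray. The fundamental group of the resulting graph maps onto the free product $G:=*_nH_n$. Let $X$ be the corresponding regular cover.

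The graph $X$ is locally finite. It consists of copies of the $Y_n$ and of the ray, joined at cut vertices in the pattern of a tree. So these pieces are isometrically embedded, and $X$ is hyperbolic with a constant independent of $D_0$.

A loop of length at most $D_0$ in the quotient lifts to a loop, because each of its excursions into a graph $H_n\backslash Y_n$ does. Thus every nontrivial element of $G$ moves every vertex more than $D_0$. Acylindricity on a $\delta$-hyperbolic space need only be checked for displacement $100\delta$ [DGO, Proposition 5.31]. So the action is acylindrical when $D_0$ is large.

**Nearby lines.** Suppose there is a $G$-equivariant system of lines. Identify $Y_n$ with its copy in $X$ stabilized by $H_n$, and put $c:=g_1g_2$. Since $q(c^k)=k$, (14) shows that $k\mapsto xc^ko_n$ is a quasigeodesic, uniformly in $n$ and $x\in\Gamma$. Denote its ends by $x^-,x^+$, suppressing $n$.

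Choose oriented isometric parametrizations $\gamma_x$ of $L_{x^-x^+}$ such that
$$d(\pi\gamma_x(0),xo_n)=O(1),\qquad\gamma_{hx}=h\gamma_x\quad(h\in H_n).$$
This is done by choosing $\gamma_x$ first for coset representatives. Below, all limits are as $n\to\infty$ and are uniform in $x$.

Fix $g\in\Gamma$. For each $k\in\mathbb Z$, (14) gives
$$\limsup_n d(xc^ko_n,xgc^ko_n)\le A|q(c^{-k}gc^k)|+A\le A(|q(g)|+7).$$
The bound is independent of $k$, so $(x^\pm|(xg)^\pm)_{xo_n}\to\infty$. Apply Lemma 16 twice, once for each end. For every $T$, it gives
$$\sup_{|t|\le T}d_F(\gamma_{xg}(t),L_{x^-x^+})\to0.$$

Let $\tau_n(x,g)$ be the least $t$ minimizing $d_F(\gamma_{xg}(0),\gamma_x(t))$. It depends on $x$ only through $H_nx$. By (14),
$$\limsup_n\sup_x|\tau_n(x,g)|\le C(|q(g)|+1),\tag{15}$$
with $C$ independent of $g$.

The nearest-point map from $\gamma_{xg}([-T,T])$ to $L_{x^-x^+}$ preserves distances up to $o(1)$. In the parameters, it is therefore $t\mapsto\tau_n(x,g)\pm t+o(1)$. If $T$ is large in terms of $g$, the sign must be $+$. Indeed, at $xo_n$ the point $\pi\gamma_{xg}(T)$ has large Gromov product with $x^+$, while $\pi\gamma_x(\tau_n(x,g)-T)$ has bounded product with $x^+$. Hence
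$$d_F\big(\gamma_{xg}(t),\gamma_x(\tau_n(x,g)+t)\big)\to0$$
uniformly for bounded $t$. Taking $t=\tau_n(xg,g')$, we obtain for fixed $g,g'$
$$\tau_n(x,gg')=\tau_n(x,g)+\tau_n(xg,g')+o(1).\tag{16}$$

**The contradiction.** Average $\tau_n(x,g)$ over the finite set $H_n\backslash\Gamma$. By (15), these averages converge along a subsequence, for every $g$, to a number $\tau(g)$. Right multiplication permutes the cosets, so (16) shows that $\tau\colon\Gamma\to\mathbb R$ is a homomorphism.

Since $q(g_i^k)=0$ for all $k$, (15) forces $\tau(g_1)=\tau(g_2)=0$. Thus $\tau=0$. On the other hand, $\gamma_{xc^k}$ parametrizes the same line as $\gamma_x$, and $\pi\gamma_{xc^k}(0)$ is within $O(1)$ of $xc^ko_n$. By (14) and the Morse lemma, $\tau_n(x,c^k)\ge1$ for some large $k$ independent of $n$ and $x$. So $\tau(c^k)\ge1$, a contradiction.

Finally, suppose an invariant strongly hyperbolic metric is quasiisometric to $d$. The first step in the proof of Proposition 6 gives (5) for it, with some exponent. Add 1 to all nonzero distances and rescale. This produces an invariant metric between $\alpha d$ and $d$, for some $\alpha>0$, which still satisfies (5) with some exponent. Proposition 6 and section 4 then give an equivariant system of lines, which is impossible. ∎

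## 7 General remarks

**The value $\alpha=1$.** This value cannot be included in Theorem 11. It would force $\hat d=d$, whose Gromov products are half-integers. These can extend continuously only if $\partial X$ is totally disconnected. For the corresponding obstruction to preserving translation lengths, see [CMR, Example 1.1].

**Growth of the valence.** In Theorem 20, the finite graphs can be attached arbitrarily far out along the ray. The maximal valence on $B(x_0,R)$ can thus be made to grow arbitrarily slowly with $R$. No condition allowing it to tend to infinity at a prescribed speed can replace bounded valence.

**What remains open.** Tightness is sufficient for the existence of an equivariant flow, and Theorem 20 shows that it cannot be omitted. We do not give a necessary and sufficient condition on the action. Nor do we determine when the supremum in Theorem 17 is attained.
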